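\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wL}{{\widetilde{L}}}

\begin{document}

\begin{center}
\Large
Hopf Galois types in odd prime power degree: a short proof

\vspace{0.5cm}
\normalsize
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The type of a Hopf Galois structure on a separable field extension is a group
whose order is the degree of the extension. Crespo and Salguero determined
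which types can occur together in degree $p^3$, for a prime $p>3$. We give a
short proof of their classification and of the two results behind it which
hold for every odd $p$: in degree $p^n$ the cyclic type excludes all others,
and in degree $p^3$ a nonabelian type forces the abelian type of the same
exponent. The proof rests on two lemmas. The first reads the cycle lengths of
an affine map from a single binomial identity. The second says that, for a
group of odd order and class two, the maps $x\mapsto axa$ form an abelian
regular normal subgroup of the holomorph. The only result on Hopf Galois
structures that we use is the theorem of Greither and Pareigis. We also
recover the number of structures of cyclic type.
\end{abstract}

\section{Introduction}

Let $L/K$ be a finite field extension. Following Chase and Sweedler
\cite{C-S}, one calls Hopf Galois structure on $L/K$ a finite cocommutative
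$K$-Hopf algebra $\HH$ together with an action which makes $L$ an
$\HH$-module algebra and for which the natural map
$L\otimes_K\HH\to\End_K(L)$ is bijective. In the separable case these
structures are described by permutation groups.

\begin{theorem}[Greither and Pareigis \cite{G-P}]\label{GP}
Let $L/K$ be finite and separable with normal closure $\wL$. Put
$G=\Gal(\wL/K)$, $G'=\Gal(\wL/L)$ and $X=G/G'$, and view $G$ as a transitive
subgroup of $\Sym(X)$. The Hopf Galois structures on $L/K$, up to
isomorphism, correspond bijectively to the regular subgroups $N$ of $\Sym(X)$
which are normalized by $G$.
\end{theorem}

The isomorphism class of $N$ is the \emph{type} of the structure. Let
$x_0\in X$ be the point with stabilizer $G'$. If we identify $N$ with $X$ by
$a\mapsto a(x_0)$, then $N$ acts by left translations and its normalizer is
the holomorph
$$\Hol(N)=\{x\mapsto b\,\alpha(x) : b\in N,\ \alpha\in\Aut(N)\},$$
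in which the stabilizer of $1$ is $\Aut(N)$. A structure of type $N$ thus
makes $G$ a transitive subgroup of $\Hol(N)$.

\vspace{0.2cm}
\noindent
{\bf Notation.} We keep the symbols $L/K$, $G$, $G'$, $X$, $x_0$, and $p$ is
always an odd prime. When $[L:K]=p^n$, we let $P$ be a Sylow $p$-subgroup of
$G$. The indices of $P$ and $G'$ are coprime, so $G=PG'$ and $P$ is transitive
on $X$. The five groups of order $p^3$ are $C_{p^3}$, the groups
$C_{p^2}\times C_p$ and $G_p$ of exponent $p^2$, and the groups $C_p^3$ and
$H_p$ of exponent $p$. Here $G_p$ and $H_p$ are the nonabelian ones.

\vspace{0.2cm}
The main result of Crespo and Salguero \cite{CrS} is the list of all possible
sets of types on a separable extension of degree $p^3$, $p>3$
(Corollary \ref{list} below). They derive it from three statements.
\begin{enumerate}[1)]
\item In degree $p^n$, the cyclic type does not occur together with a
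noncyclic one (Proposition \ref{cyclic}).
\item In degree $p^3$, type $H_p$ implies type $C_p^3$, and type $G_p$ implies
type $C_{p^2}\times C_p$ (Theorem \ref{nonab}).
\item In degree $p^3$ with $p>3$, the types $C_p^3$ and $C_{p^2}\times C_p$ do
not occur together (Theorem \ref{exponent}).
\end{enumerate}
We prove the three statements and the list from Lemmas \ref{cycle} and
\ref{axa} and elementary group theory. Propositions \ref{count} and
\ref{cube} recover the results of \cite{CrS} on the number of cyclic
structures. They are not used in the classification.

\vspace{0.2cm}
In section \ref{sn} we treat degree $p^n$. The proof of 1) in \cite{CrS} finds
an element of order $p^n$ in $G$, a step shortened by Darlington and Tsang
\cite[Lemma 4.1]{D-T}. It then quotes Kohl's theorem \cite[Theorem 4.4]{Ko}
that the holomorph of a noncyclic group of order $p^n$ has no such element.
Statement 3) comes in \cite{CrS} from a separate computation in the Sylow
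subgroups of two holomorphs, and Crespo \cite[section 2]{Cr} extended it to
$n<p$ by a commutator argument. Lemma \ref{cycle} does all three jobs. In
particular Kohl's theorem is replaced by the case $C_p\times C_p$ of the lemma.
The two cases of the lemma are essentially known separately, see
\cite[Lemma 3.2]{D-T} and \cite[section 2]{Cr}. The idea of expanding in
powers of a nilpotent operator is found in Featherstonhaugh, Caranti and Childs
\cite{FCC} and in Bachiller \cite{Bac}, and is also used in \cite{Cr}. What we
add is one short argument covering both cases, and its use for all three
purposes.

\vspace{0.2cm}
In section \ref{s3} we turn to degree $p^3$. Statement 2) is obtained in
\cite{CrS} by determining the automorphism groups of the noncyclic groups of
order $p^3$ and checking relations between generators. Crespo
\cite[section 3]{Cr} extended it to $p$-groups with commutator subgroup of
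order $p$, by constructing an embedding on generators and computing the order
of a normalizer. Lemma \ref{axa} needs no generators and applies to all groups
of odd order and class two. The abelian group it produces is that of Baer
\cite{Baer}. For $p$-groups, Caranti \cite[section 3]{Ca} obtains it as a
normal subgroup of the holomorph from a correspondence with bilinear maps. We
write its elements as $x\mapsto axa$, a form related to Glauberman's operation
$a^{1/2}xa^{1/2}$ \cite{Gl}. Then there is no group law to verify, and
normality is immediate. The same lemma replaces the theorem of Byott and Childs
\cite[Theorem 20]{B-C} which \cite{CrS} uses for Corollary \ref{galois}.

\section{Extensions of degree $p^n$}\label{sn}

\begin{lemma}\label{cycle}
Let $(A,+)$ be an abelian $p$-group which is cyclic or has order less than
$p^p$. If $g\in\Hol(A)$ has $p$-power order and $x\in A$, then the length of
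the cycle of $g$ through $x$ is the order of $g(x)-x$. In particular, a
transitive $p$-subgroup of $\Hol(A)$ has the same exponent as $A$.
\end{lemma}

\noindent {\it Proof.} Write $g(x)=\alpha x+b$ and $\delta=\alpha-1$. The order
$q$ of $\alpha$ is a power of $p$, so $\delta^q\in p\Z[\alpha]$ and $\delta$ is
nilpotent. Adding the equalities $g^{i+1}(x)-g^i(x)=\alpha^i(g(x)-x)$ for
$0\le i<p$, we get $g^p(x)-x=S(g(x)-x)$, where
$$S=1+\alpha+\dots+\alpha^{p-1}
=p+\binom p2\delta+\dots+\binom p{p-1}\delta^{p-2}+\delta^{p-1}.$$
If $|A|<p^p$, then $\delta^{p-1}=0$, since the chain
$A\supset\delta A\supset\delta^2A\supset\cdots$ decreases strictly until it
reaches $0$. If $A$ is cyclic, then $\delta$ is a multiple of $p$, so
$\delta^{p-1}\in p\delta\Z$ because $p\ge3$. In both cases
$S=p(1+\delta\eta)$ with $\eta\in\Z[\delta]$, and $1+\delta\eta$ is invertible.

Hence $g^p(x)-x$ has the same order as $p(g(x)-x)$. Applying this to
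$g,g^p,g^{p^2},\dots$ in turn, we see that $g^{p^k}$ fixes $x$ if and only if
$p^k(g(x)-x)=0$. This is the first assertion. The second follows because, for a
transitive group, the differences $g(x)-x$ fill up $A$. $\Box$

\begin{proposition}\label{cyclic}
If a separable extension $L/K$ of degree $p^n$ has a Hopf Galois structure of
cyclic type, then all its Hopf Galois structures are of cyclic type.
\end{proposition}

\noindent {\it Proof.} By Lemma \ref{cycle}, $P$ contains a $p^n$-cycle $g$.
Suppose that $G\subset\Hol(N)$ with $N$ noncyclic, and write
$g(x)=b\,\alpha(x)$. The Frattini quotient $V=N/\Phi(N)$ is an $\F_p$-vector
space of dimension at least $2$. As $\alpha$ has $p$-power order, it is
triangular in some basis of $V$, so it preserves a subspace $W$ of codimension
$2$. Then $g$ induces an element of $\Hol(V/W)$ which is transitive on $V/W$,
that is, a $p^2$-cycle. This contradicts Lemma \ref{cycle}, since $V/W$ has
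exponent $p$ and order $p^2<p^p$. $\Box$

\vspace{0.3cm}
We now count cyclic structures. For cyclic Galois extensions and for radical
extensions the numbers below are due to Kohl \cite{Ko}. The cases $D\mid p-1$
and $n=3$ are in \cite{CrS}.

\begin{proposition}\label{count}
Let $L/K$ be separable of degree $p^n$ and assume that $G$ has a normal cyclic
subgroup $C$ of order $p^n$. Then $G=C\rtimes G'$, and $G'$ is cyclic of order
$D=p^ad$ with $0\le a<n$ and $d\mid p-1$. The number of Hopf Galois structures
of cyclic type on $L/K$ is $1$ if $d>1$, it is $p^{n-1}$ if $D=1$, and it is
$p^{n-a}$ if $D=p^a>1$.
\end{proposition}

\noindent {\it Proof.} The group $C\cap G'$ is characteristic in $C$, hence
normal in $G$, hence trivial because $G$ acts faithfully on $X$. So $C$ is
regular, $G=C\rtimes G'$, and $G'$ embeds in the cyclic group $\Aut(C)$. Write
$C=\langle g\rangle$, $G'=\langle h\rangle$ and $hgh^{-1}=g^u$, where $u>0$ has
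order $D$ modulo $p^n$.

Let $M$ be a regular cyclic group normalized by $g$. Identify $X$ with
$\Z/p^n\Z$ so that $x_0=0$ and $M$ acts by translations. Then $g(y)=cy+b$ with
$c\equiv1\pmod p$. By Lemma \ref{cycle}, $b$ is a unit, and we rescale to make
$b=1$. The identification is now
$$g^k(x_0)\longmapsto s_c(k):=1+c+\dots+c^{k-1},$$
so $c$ determines $M$. Also $M$ determines $c$, since $g$ conjugates each
element of $M$ to its $c$-th power. Every $c\equiv 1\pmod p$ occurs, because
$y\mapsto cy+1$ has $p$-power order and so is a $p^n$-cycle by
Lemma \ref{cycle}.

If $h$ normalizes $M$, the linear parts in $hgh^{-1}=g^u$ give $c^u=c$.
Conversely, if $c^u=c$, then $h$ sends $s_c(k)$ to $s_c(uk)=s_c(u)s_c(k)$, so
$h$ is linear and normalizes $M$. We are therefore counting the solutions of
$c^{u-1}=1$ in the cyclic group $1+p\Z/p^n\Z$ of order $p^{n-1}$, and there are
$\gcd(u-1,p^{n-1})$ of them. Finally, $p\nmid u-1$ if $d>1$, while
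$p^n\mid u-1$ if $D=1$, and $p^{n-a}$ divides $u-1$ exactly if $D=p^a>1$.
$\Box$

\section{Extensions of degree $p^3$}\label{s3}

\subsection{Structures of cyclic type}

In degree $p^3$, Proposition \ref{count} accounts for all cyclic structures.

\begin{proposition}\label{cube}
A separable extension $L/K$ of degree $p^3$ has a Hopf Galois structure of
cyclic type if and only if $G\simeq C_{p^3}\rtimes C_D$ for some divisor $D$ of
$p^2(p-1)$. The number of such structures is then given by Proposition
\ref{count}.
\end{proposition}

\noindent {\it Proof.} By Proposition \ref{count}, it is enough to show that a
transitive subgroup $G$ of $\Hol(\Z/p^3\Z)$ has a normal cyclic subgroup of
order $p^3$. Let $h(x)=ux$ generate $G'$, and choose $g(x)=cx+1$ in $P$. Then
$c\equiv1\pmod p$, and $g$ is a $p^3$-cycle by Lemma \ref{cycle}, so
$G=\langle g,h\rangle$. We have $hgh^{-1}(x)=cx+u$.

If $u\not\equiv1\pmod p$, then $hgh^{-1}g^{-1}$ is the translation by the unit
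$u-1$. If $p$ divides $u-1$ exactly, then $c$ is a power of $u$ and $G$ contains
the translation by $1$. In both cases $G$ contains the normal subgroup of all
translations. If $u\equiv1\pmod{p^2}$, choose $k>0$ with $g^k(0)=u$. Then
$c^k=1+(c-1)u=c$ in $\Z/p^3\Z$, so $hgh^{-1}=g^k$ and $\langle g\rangle$ is
normal. $\Box$

\subsection{Structures of noncyclic type}

A group $N$ has class at most two when $N/Z(N)$ is abelian. This holds for all
groups of order $p^3$.

\begin{lemma}\label{axa}
Let $N$ be a group of odd order and class at most two. The maps
$\tau_a:x\mapsto axa$, for $a\in N$, form an abelian regular normal subgroup
$A$ of $\Hol(N)$, and $\tau_a$ has the same order as $a$.
\end{lemma}

\noindent {\it Proof.} Since $\tau_a(x)=a^2(a^{-1}xa)$, we have
$\tau_a\in\Hol(N)$. Given $a,b\in N$, write $ba=abz$ with $z$ central. Then
$$\tau_a\tau_b(x)=ab\,x\,abz=abz\,x\,ab=\tau_b\tau_a(x).$$
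As $|N|$ is odd, $a\mapsto\tau_a(1)=a^2$ is a bijection of $N$. So the $\tau_a$
generate a transitive abelian group $A$. Such a group is regular, hence
consists of the $|N|$ distinct maps $\tau_a$. It is normalized by $\Aut(N)$,
because $\alpha\tau_a\alpha^{-1}=\tau_{\alpha(a)}$, and
$\Hol(N)=A\cdot\Aut(N)$ by transitivity. Thus $A$ is normal. The assertion on
orders follows from $\tau_a^k=\tau_{a^k}$. $\Box$

\begin{theorem}\label{nonab}
If a separable extension of odd degree has a Hopf Galois structure whose type
$N$ has class at most two, then it has one whose type is abelian and has as many
elements of each order as $N$. In particular, for every odd prime $p$, type
$H_p$ implies type $C_p^3$ and type $G_p$ implies type $C_{p^2}\times C_p$.
\end{theorem}

\noindent {\it Proof.} We have $G\subset\Hol(N)$, so $G$ normalizes the regular
group $A$ of Lemma \ref{axa}. $\Box$

\begin{theorem}\label{exponent}
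Let $p>3$ and let $L/K$ be separable of degree $p^3$. The type of every Hopf
Galois structure on $L/K$ has the same exponent as $P$. In particular, the types
$C_p^3$ and $C_{p^2}\times C_p$ do not both occur on $L/K$.
\end{theorem}

\noindent {\it Proof.} By Theorem \ref{nonab} we may assume that the type is
abelian. Its order is $p^3<p^p$, so Lemma \ref{cycle} applies to $P$. $\Box$

\vspace{0.3cm}
The hypothesis $p>3$ is needed: the tables of \cite{CrS} contain extensions of
degree $27$ with all four noncyclic types. We come to the classification.

\begin{corollary}\label{list}
Let $p>3$. The sets of types of Hopf Galois structures on separable extensions
of degree $p^3$ are exactly
$$\emptyset,\quad \{C_{p^3}\},\quad \{C_{p^2}\times C_p\},\quad \{C_p^3\},\quad
\{C_{p^2}\times C_p,\,G_p\},\quad \{C_p^3,\,H_p\}.$$
\end{corollary}

\noindent {\it Proof.} All types on a given extension have the same exponent by
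Theorem \ref{exponent}. If there is any, the abelian group of that exponent is
among them by Theorem \ref{nonab}. This leaves the six sets listed.

It remains to realize them. Every transitive group $G\subset\Sym(X)$ comes from
an extension: let $G$ permute the variables of
$\wL=\mathbb{Q}(t_x:x\in X)$, and take $K=\wL^G$ and $L=K(t_{x_0})$. A regular
group normalizes itself, so the regular groups $C_{p^3}$, $G_p$ and $H_p$ give
the second, fifth and sixth sets.

Let $A$ be $C_{p^2}\times C_p$ or $C_p^3$, and let $G$ be the group of maps
$x\mapsto\pm x+b$ on $A$, with $x_0=0$. Then $A$ is a type. If $N$ is any type,
the map $x\mapsto-x$ becomes an automorphism $\varphi$ of $N$ of order two which
fixes only $1$. A classical argument shows that $N$ is abelian: the map
$y\mapsto y^{-1}\varphi(y)$ is injective, hence surjective, and $\varphi$ inverts
each of its values, so inversion is an automorphism. The set of types is
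therefore $\{A\}$.

Finally, $G=\Sym(X)$ has no type $N$. Indeed, a transposition fixing $x_0$ would
be an automorphism of $N$ whose fixed subgroup has order $p^3-2$. $\Box$

\begin{corollary}\label{galois}
Let $p>3$. The set of types on a Galois extension with group
$C_{p^2}\times C_p$ is $\{C_{p^2}\times C_p,\,G_p\}$. On a Galois extension with
group $C_p^3$ it is $\{C_p^3,\,H_p\}$.
\end{corollary}

\noindent {\it Proof.} Let $N$ be the nonabelian group of order $p^3$ with the
same exponent as $G$. The group $A$ of Lemma \ref{axa} is regular, is isomorphic
to $G$, and normalizes $N$ because it lies in $\Hol(N)$. Hence $N$ is a type, and
Corollary \ref{list} gives the result. $\Box$

\end{document}
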